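\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp $(L^2,L^\infty\cap H^2)$-continuity]{Sharp $(L^2,L^\infty\cap H^2)$-continuity in initial data for reaction-diffusion equations of arbitrary growth in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smoothing property; modulus of continuity; supercritical nonlinearity; global attractor; fractal dimension}

\begin{abstract}
We study how solutions of the scalar reaction-diffusion equation with forcing in $L^2$ depend on their initial data, in any dimension $N\geq1$. If the derivative of the nonlinearity is bounded below, the solutions are shown to be $(L^2,L^\infty\cap H^2)$-continuous, with no growth restriction. If the derivative also obeys the usual upper bound, or if $N\leq3$, initial data at $L^2$-distance $\delta$ give solutions at distance $O(\delta)$ in $L^\infty\cap H_0^1$ and $O(\delta\sqrt{\log(1/\delta)})$ in $H^2$. We prove that the latter modulus is optimal, and that the logarithm disappears for polynomial nonlinearities. Without the upper bound and for $N\geq4$, the optimal H\"older exponent in $H_0^1$ is $1/2$. As an application, the global attractor attracts in $L^\infty\cap H^2$ whatever the growth and, under the upper bound, its fractal dimension in this norm equals its dimension in $L^2$.
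\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A parabolic equation smooths its solutions, and one expects it to smooth their differences too. The norm in which this happens, and the rate, matter for the long-time dynamics: they determine in which topology an attractor attracts and whether its dimension changes with the topology. For supercritical nonlinearities these questions are delicate, since the solutions may be unbounded at all times.

We consider, on a bounded smooth domain $D\subset\R^N$,
\begin{equation}\label{eq}
\partial_tu+\lambda u-\Delta u+f(u)=g(x),\qquad u|_{\partial D}=0,\qquad u(0)=u_0\in L^2(D),
\end{equation}
where $g\in L^2(D)$. The model nonlinearity is a polynomial of odd degree $p-1$ with positive leading coefficient. Let $\bar u$ be the difference of two solutions and $\delta=\|\bar u(0)\|_{L^2}$. The equation is called $(L^2,Y)$-continuous if, for $t>0$, $\bar u(t)$ lies in $Y$ and tends to zero there as one initial value approaches the other in $L^2$.

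Robinson \cite[p.~227]{Rob} pointed out that continuity in $H_0^1$ was not known for general $p$ and $N$. Trujillo \& Wang \cite{TW} proved it in 2008 for data converging in $H_0^1\cap L^p$. Cao, Sun \& Yang \cite{CSY} then introduced an induction on the integrability of $\bar u$, which Zhu \& Zhou \cite{ZZ} used to reach $(L^2,H_0^1)$-continuity for $N\geq3$. In 2019, Cui, Kloeden \& Zhao \cite{CKZ} treated all dimensions. Under conditions \eqref{P} and \eqref{Pp} below they obtained, for bounded data and $\delta\leq1$,
\begin{equation}\label{old}
\|\bar u(1)\|_{L^\gamma}\leq C\delta^{2/\gamma}\quad(2\leq\gamma<\infty),\qquad
\|\bar u(1)\|_{H_0^1}\leq C\delta^{1/(p-1)} .
\end{equation}
The first bound can be replaced by a Lipschitz bound in $L^\infty$. This follows from Kato's inequality \cite{Kato} and belongs to the known theory of nonlinear semigroups, see Coulhon \& Hauer \cite{CH}. We use it as a tool and do not claim it as new.

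With $g$ only in $L^2$, the solutions lie in $H^2$ and in general in no $H^s$ with $s>2$. At this top level, the results we know of for supercritical $f$ concern bounds and attractors. Zhong, Yang \& Sun \cite{ZYS} constructed an attractor in $H^2$ for polynomial growth, using norm-to-weak continuity in place of continuity. Kostianko, Sun \& Zelik \cite{KSZ} proved, for dissipative systems with $f'\geq-l$ and polynomial growth, that solutions enter $H^2$ instantly. They obtained strong attraction there under the additional condition
\begin{equation}\label{G}\tag{G}
|f'(s)|\leq K(1+|s|+|f(s)|),
\end{equation}
which they expected to be removable. Most recently, Nainggolan et al.\ \cite{Nai} proved continuity from $L^2$ into the domain of the elliptic operator for bounded, globally Lipschitz reactions, and Pra\v z\'ak, Priyasad \& Zelina \cite{PPZ} proved finite-dimensionality in $L^2$ for nonlinearities containing a monotone graph.

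In this paper we prove continuity in $H^2$ and determine its modulus. Assuming only $f\in C^1$ and $f'\geq-l$, we show that \eqref{eq} is $(L^2,L^\infty\cap H^2)$-continuous, uniformly on bounded sets, and that $\|\bar u(t)\|_{H_0^1}=o(\delta^{1/2})$ (Theorem \ref{T1}). If moreover \eqref{G} holds or $N\leq3$, then
\begin{equation}\label{new}
\|\bar u(t)\|_{L^\infty}+\|\bar u(t)\|_{H_0^1}\leq C\delta,\qquad
\|\bar u(t)\|_{H^2}\leq C\delta\sqrt{\log(e+1/\delta)}
\end{equation}
(Theorem \ref{T2}). This covers the hypotheses of \cite{CKZ}, under which $C$ is even independent of the size of the data. For polynomials the logarithm can be dropped (Theorem \ref{T3}). The key step for arbitrary growth is to test Kato's inequality for time differences with the modulus of the solution at a fixed time. This controls the region where the solution is large and makes $\partial_tu$ equicontinuous.

Both general results are optimal (Theorem \ref{T4}). Under the hypotheses of \cite{CKZ}, the $H^2$-modulus in \eqref{new} cannot be improved by any factor tending to zero. If \eqref{G} is dropped and $N\geq4$, the bound $o(\delta^{1/2})$ cannot be improved and the continuity in $H^2$ can be arbitrarily slow.

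We then apply these results to the global attractor. It is compact and attracting in the metric of $L^\infty\cap H^2$ without \eqref{G} and without polynomial growth, which confirms the expectation of \cite{KSZ} in the scalar case. Under \eqref{G} its fractal dimension is the same in $L^2$ and in $L^\infty\cap H^2$. In \cite{CKZ} the factors $\gamma/2$ and $p-1$ were lost in $L^\gamma$ and $H_0^1$, respectively.

Our proofs use the order of $\R$ and invariance under time shifts. We make no claim about systems or stochastic equations.

\section{The reaction-diffusion equation}

\subsection{Settings}

Throughout, $\lambda>0$, $g\in L^2$, and
\begin{equation}\label{M}\tag{M}
f\in C^1(\R),\qquad f'\geq-l\quad\text{for some }l\geq0 .
\end{equation}
The hypotheses of \cite{CKZ} are that, for some $p>2$ and positive constants,
\begin{gather}
f'(s)\geq\kappa|s|^{p-2}-l,\qquad f(s)s\geq\alpha|s|^p-\beta,\qquad |f(s)|\leq\sigma(1+|s|^{p-1}),\label{P}\tag{P}\\
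|f'(s)|\leq\kappa_0(1+|s|^{p-2}),\label{Pp}\tag{P$'$}
\end{gather}
the last being used there for the $H_0^1$-estimate. Under \eqref{P} we have $|f(s)|\geq\alpha|s|^{p-1}-\beta$ for $|s|\geq1$, so \eqref{P} and \eqref{Pp} imply \eqref{G}. Condition \eqref{G} also allows $f(s)=\sinh s$.

We write $\|\cdot\|_q$ for the norm of $L^q=L^q(D)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Let $A=-\Delta$ with domain $\mathcal D(A)=H^2\cap H_0^1$, on which $\|A\cdot\|$ is equivalent to the $H^2$-norm. The semigroup $e^{-tA}$ is positive, contracts every $L^q$, and satisfies $\|e^{-tA}v\|_\infty\leq(8\pi t)^{-N/4}\|v\|$. A \emph{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$. An example is
\[
\m(\delta):=\delta\sqrt{\log(e+1/\delta)} .
\]

Put $b(s)=f(s)-f(0)+(l+\lambda+1)s$, $\mu=l+1$ and $g_0=g-f(0)$. Then $b(0)=0$, $b'\geq1$, and \eqref{eq} reads
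\begin{equation}\label{eqb}
\partial_tu+Au+b(u)=\mu u+g_0 .
\end{equation}
Let $\Phi(v)=\frac12\|\nabla v\|^2+\int_D\int_0^{v}b(s)\dd s\dd x$. We use the standard existence theorem for Lipschitz perturbations of subdifferential flows \cite[Chapter III]{Bre}. For each $u_0\in L^2$ there is a unique $u\in C([0,\infty);L^2)\cap H^1_{loc}((0,\infty);L^2)$ with $u(0)=u_0$ such that, for a.e.\ $t$, $u(t)\in\mathcal D(A)$, $b(u(t))\in L^2$ and \eqref{eqb} holds. Moreover, $\Phi(u)$ is locally absolutely continuous on $(0,\infty)$, with derivative $(Au+b(u),\partial_tu)$. We write $u(t)=S(t)u_0$. Under \eqref{P} this is the usual weak solution.

If $\xi$ is nondecreasing and locally Lipschitz with $\xi(0)=0$, then
\begin{equation}\label{pos}
(Av,\xi(v))\geq0\qquad\text{whenever }v\in\mathcal D(A),\ \xi(v)\in L^2 .
\end{equation}
For globally Lipschitz $\xi$ this is an integration by parts. The general case, and the case $\xi=\sgn$, follow by dominated convergence. In particular
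\begin{equation}\label{ell}
\|Av\|^2+\|b(v)\|^2\leq\|Av+b(v)\|^2 ,
\end{equation}
so $Au$ and $b(u)$ belong to $L^2_{loc}((0,\infty);L^2)$.

For two solutions $u_1,u_2$ we set $\bar u=u_1-u_2$, $\bar b=b(u_1)-b(u_2)$ and $\delta=\|\bar u(0)\|$. Then $\bar b$ has the sign of $\bar u$, and
\begin{equation}\label{diff}
\partial_t\bar u+A\bar u+\bar b=\mu\bar u .
\end{equation}
The following facts are classical, cf.\ \cite{Kato,CH}.

\begin{lemma}\label{L1}
The maps $S(t)$ preserve order. For a.e.\ $t>0$ and all $0\leq\eta\in H_0^1$,
\begin{gather}
\tfrac12\tfrac{\rm d}{{\rm d}t}\|\bar u\|^2+\|\nabla\bar u\|^2\leq\mu\|\bar u\|^2,\label{energy}\\
(\partial_t|\bar u|,\eta)+(\nabla|\bar u|,\nabla\eta)+(|\bar b|,\eta)\leq\mu(|\bar u|,\eta).\label{kato}
\end{gather}
For all $t>0$ we have $|\bar u(t)|\leq e^{\mu t}e^{-tA}|\bar u(0)|$, and hence
\begin{equation}\label{linf}
\|\bar u(t)\|\leq e^{\mu t}\delta,\qquad \|\bar u(t)\|_\infty\leq e^{\mu t}(8\pi t)^{-N/4}\delta .
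\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{diff} with $\bar u_+$ and with $\bar u$ gives order preservation and \eqref{energy}. For $0\leq\eta\in C_c^\infty(D)$, test with $\eta\tanh(k\bar u)$, drop the nonnegative term containing $|\nabla\bar u|^2$, and let $k\to\infty$. This gives \eqref{kato}, which extends to $0\leq\eta\in H_0^1$ by density. Finally, take $\eta(r)=e^{(t-r)(\mu-A)}\psi$ with $0\leq\psi\in C_c^\infty(D)$. By \eqref{kato}, $(|\bar u(r)|,\eta(r))$ is nonincreasing on $[0,t]$, which is the pointwise bound.
\end{proof}

\subsection{Estimates of solutions and of their time derivatives}

In the rest of this section and in Section \ref{S3} we fix $R>0$ and $0<t_0<T$, and consider solutions with $\|u(0)\|\leq R$. Constants $C$ and moduli may depend on $D,\lambda,f,g,R,t_0,T$, but not on the solutions.

\begin{lemma}\label{L2}
For all $s,t\in[t_0,T]$,
\[
\|u(t)-u(s)\|_\infty\leq C|t-s|,\qquad \|Au(t)\|+\|b(u(t))\|\leq C .
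\]
\end{lemma}

\begin{proof}
Testing \eqref{eqb} with $u$ and with $\partial_tu$ gives
\[
\tfrac12\tfrac{\rm d}{{\rm d}t}\|u\|^2+\Phi(u)\leq(\mu u+g_0,u),\qquad
\tfrac12\|\partial_tu\|^2+\tfrac{\rm d}{{\rm d}t}\Phi(u)\leq\tfrac12\|\mu u+g_0\|^2 .
\]
The first inequality bounds $\sup_{[0,T]}\|u\|$ and $\int_0^T\Phi(u)\dd t$, so $\Phi(u)\leq C$ at some time in $(0,t_0/4)$. The second then bounds $\int_{t_0/4}^{t_0/2}\|\partial_tu\|^2\dd t$. Thus $u$ is differentiable at some $t_1\in(t_0/4,t_0/2)$ with $\|\partial_tu(t_1)\|\leq C$. Apply \eqref{linf} to $u(t_1+\tau+\cdot)$ and $u(t_1+\cdot)$. For all sufficiently small $\tau>0$ and all $t\in[t_0,T]$,
\[
\|u(t+\tau)-u(t)\|_\infty\leq C\|u(t_1+\tau)-u(t_1)\|\leq C\tau .
\]
Subdividing $[s,t]$ gives the first claim. The second follows for a.e.\ $t$ from \eqref{eqb} and \eqref{ell}, and then for every $t$ by weak compactness and Fatou's lemma.
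\end{proof}

The next lemma takes the place of a growth condition.

\begin{lemma}[Equicontinuity of time derivatives]\label{L3}
Every solution belongs to $C^1((0,\infty);L^2)$ and satisfies \eqref{eqb} at every $t>0$. There is a modulus $\omega_1$ such that
\[
\|\partial_tu(t)\|_\infty\leq C,\qquad\|\partial_tu(t)-\partial_tu(s)\|\leq\omega_1(|t-s|),\qquad s,t\in[t_0,T].
\]
\end{lemma}

\begin{proof}
Let $I=[t_0/2,T+1]$ and, for $0<\tau\leq1$, let
\[
v=\frac{u(\cdot+\tau)-u}{\tau},\qquad B=\frac{b(u(\cdot+\tau))-b(u)}{\tau},
\]
so that $\partial_tv+Av=\mu v-B$. All the bounds below are independent of $\tau$. Lemma \ref{L2} on $[t_0/2,T+2]$ and \eqref{energy} give $\sup_I\|v\|_\infty+\int_I\|\nabla v\|^2\dd t\leq C$.

Take $\eta=|u(t_0)|$, which is bounded in $H_0^1$ by Lemma \ref{L2}. Integrating \eqref{kato} we find
\[
\int_I(|B|,\eta)\dd t\leq(|v(t_0/2)|,\eta)+\int_I\big(\|\nabla v\|\|\nabla\eta\|+\mu(|v|,\eta)\big)\dd t\leq C .
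\]
On the set $\{\eta\leq M\}$ we have $|u(t)|\leq M+C$ for all $t\in[t_0/2,T+2]$. Hence $|B|\leq C\max_{|s|\leq M+C}b'(s)$ on this set. It follows that, for every interval $J\subset I$,
\[
\int_J\|\mu v-B\|_1\dd t\leq\inf_{M>0}\Big(C_M|J|+\frac CM\Big)=:\omega_0(|J|),
\]
and $\omega_0$ is a modulus.

Let $t\in[t_0,T]$ and $0<r\leq\min\{t_0/2,1\}$. Write Duhamel's formula for $v(t)$ and $v(t+r^2)$, both starting at time $t-r$. Since $e^{-sA}$ contracts $L^1$,
\begin{align*}
\|v(t+r^2)-v(t)\|_1&\leq|D|^{1/2}\big\|(e^{-r^2A}-1)e^{-rA}v(t-r)\big\|+2\omega_0(2r)\\
&\leq Cr+2\omega_0(2r).
\end{align*}
As $\|\cdot\|^2\leq\|\cdot\|_1\|\cdot\|_\infty$, the functions $v:[t_0,T]\to L^2$ have a common modulus of continuity. They converge to $\partial_tu$ at a.e.\ $t$ as $\tau\to0$, and therefore uniformly. This proves that $u\in C^1$, with the stated bounds.

Finally, given $t>0$, take times $t_n\to t$ at which \eqref{eqb} holds. By Lemma \ref{L2}, $Au(t_n)\rightharpoonup Au(t)$ and $b(u(t_n))\rightharpoonup b(u(t))$ in $L^2$. So \eqref{eqb} holds at $t$.
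\end{proof}

\section{\texorpdfstring{$(L^2,L^\infty\cap H^2)$}{(L2, L-infinity and H2)}-continuity of solutions in initial data}\label{S3}

\subsection{Continuity for arbitrary growth}

\begin{theorem}[$(L^2,L^\infty\cap H^2)$-continuity]\label{T1}
Let \eqref{M} hold and $N\geq1$. There is a modulus $\omega$ such that, for $t\in[t_0,T]$ and initial data of norm at most $R$,
\begin{gather*}
\|A\bar u(t)\|+\|f(u_1(t))-f(u_2(t))\|+\|\partial_t\bar u(t)\|\leq\omega(\delta),\\
\|\bar u(t)\|_\infty\leq C\delta,\qquad\|\nabla\bar u(t)\|\leq\delta^{1/2}\omega(\delta).
\end{gather*}
\end{theorem}

\begin{remark}\label{Rglobal}
Under \eqref{P}, the function $y=\|u\|^2$ satisfies $y'+cy^{p/2}\leq C$, so $\|u(t_0/2)\|$ is bounded independently of $u(0)$. Restarting at time $t_0/2$ and using \eqref{linf}, we see that the constants and moduli in all three theorems of this section are then independent of $R$.
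\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
The $L^\infty$-bound is \eqref{linf}. The quantities in the first line are bounded by Lemmas \ref{L2} and \ref{L3}, so we have to show that they tend to zero uniformly as $\delta\to0$. By Lemma \ref{L3} on $[t_0,T+1]$, for $0<\tau\leq1$,
\[
\|\partial_t\bar u(t)\|\leq\tau^{-1}\|\bar u(t+\tau)-\bar u(t)\|+2\omega_1(\tau)\leq C\delta/\tau+2\omega_1(\tau).
\]
The choice $\tau=\sqrt\delta$ settles the time derivative.

We now fix $t$ and use two elliptic estimates in the manner of Brezis \& Strauss \cite{BS}. First, testing \eqref{diff} with $\sgn\bar u$ and using \eqref{pos},
\begin{equation}\label{L1b}
\|\bar b\|_1\leq\|\mu\bar u-\partial_t\bar u\|_1\to0\quad\text{uniformly as }\delta\to0 .
\end{equation}
Second, Lemma \ref{L2} and \eqref{linf} give $\|u_i(t)-S(t_0)0\|_\infty\leq C$. Therefore
\[
|Au_i+b(u_i)|=|g_0+\mu u_i-\partial_tu_i|\leq\hat g:=|g_0|+\mu|S(t_0)0|+C ,
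\]
where $\hat g\in L^2$ depends neither on $t$ nor on the solution. For $M>0$ let $Z_i=(|b(u_i)|-M)_+$. Inequality \eqref{pos} with $\xi(s)=(|b(s)|-M)_+\sgn s$ gives $(|b(u_i)|,Z_i)\leq(\hat g,Z_i)$. Thus $\|Z_i\|^2\leq(\hat g-M,Z_i)$, and $\|Z_i\|\leq\|(\hat g-M)_+\|$. Since $|\bar b|\leq\min\{|\bar b|,2M\}+Z_1+Z_2$,
\[
\|\bar b\|\leq(2M\|\bar b\|_1)^{1/2}+2\|(\hat g-M)_+\| .
\]
Let $\delta\to0$, using \eqref{L1b}, and then $M\to\infty$. We find that $\|\bar b\|\to0$ uniformly. The same follows for $f(u_1)-f(u_2)$ by the definition of $b$, and for $A\bar u$ by \eqref{diff}. Finally $\|\nabla\bar u\|^2\leq\|\bar u\|\|A\bar u\|$, which gives the last bound after enlarging $\omega$.
\end{proof}

\subsection{The modulus of continuity}

\begin{theorem}[Lipschitz and logarithmic bounds]\label{T2}
Let \eqref{M} hold, and suppose that \eqref{G} holds or $N\leq3$. For $0\leq\theta<1$, $t\in[t_0,T]$ and initial data of norm at most $R$,
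\begin{gather*}
\|\bar u(t)\|_\infty+\|A^\theta\bar u(t)\|+\|f(u_1(t))-f(u_2(t))\|\leq C_\theta\delta,\\
\|A\bar u(t)\|\leq C\delta\sqrt{\log(e+1/\delta)} .
\end{gather*}
\end{theorem}

\begin{remark}
The case $\theta=1/2$ gives \eqref{new}. By Remark \ref{Rglobal}, under the hypotheses of \cite{CKZ} both estimates in \eqref{old} become global Lipschitz estimates.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $a=t_0/2$. If $v_1,v_2$ are values of the solutions under consideration at any times in $[a,T]$, then
\begin{equation}\label{nem}
\|b(v_1)-b(v_2)\|\leq C\|v_1-v_2\|_\infty .
\end{equation}
For $N\leq3$ this follows from Lemma \ref{L2} and $H^2\subset L^\infty$. Under \eqref{G} we have $b'\leq C(1+|b|)$, because $|s|\leq|b(s)|$. As $b$ is monotone, this gives
\[
|b(v_1)-b(v_2)|\leq C(1+|b(v_1)|+|b(v_2)|)\,|v_1-v_2|,
\]
and \eqref{nem} again follows from Lemma \ref{L2}.

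Put $H=\mu\bar u-\bar b$. We use \eqref{nem} for two solutions at the same time, and for each solution at two times. With \eqref{linf} and Lemma \ref{L2} this yields
\begin{equation}\label{H}
\|\bar b(t)\|+\|H(t)\|\leq C\delta,\qquad\|H(t)-H(s)\|\leq C\min\{\delta,|t-s|\}
\end{equation}
for $s,t\in[a,T]$. For $t\in[t_0,T]$,
\[
\bar u(t)=e^{-aA}\bar u(t-a)+\int_0^ae^{-sA}H(t-s)\dd s .
\]
Since $\|A^\theta e^{-sA}\|\leq s^{-\theta}$, the first assertion follows.

For the second we subtract the terminal value, as is usual for analytic semigroups (see e.g.\ \cite{Nai}):
\[
A\bar u(t)=Ae^{-aA}\bar u(t-a)+(1-e^{-aA})H(t)+A\int_0^ae^{-sA}X(s)\dd s,
\]
where $X(s)=H(t-s)-H(t)$. The last term obeys the classical square function estimate. Indeed, if $X_k$ is the coefficient of $X$ along the $k$th eigenfunction of $A$, with eigenvalue $\lambda_k$, then
\[
\Big|\int_0^a\lambda_ke^{-s\lambda_k}X_k\dd s\Big|^2\leq\int_0^\infty s\lambda_k^2e^{-2s\lambda_k}\dd s\int_0^a|X_k|^2\frac{{\rm d}s}s=\frac14\int_0^a|X_k|^2\frac{{\rm d}s}s .
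\]
Summing over $k$ we obtain
\begin{equation}\label{sq}
\|A\bar u(t)\|\leq C\delta+\frac12\Big(\int_0^a\|H(t-s)-H(t)\|^2\frac{{\rm d}s}s\Big)^{1/2}.
\end{equation}
By \eqref{H} the integral is at most $C\delta^2(1+\log_+(a/\delta))$.
\end{proof}

A little more regularity of $f'$ removes the logarithm. Suppose that, for some modulus $\rho$,
\begin{equation}\label{dini}
|f'(s_1)-f'(s_2)|\leq(1+|s_1|+|s_2|)^{p-1}\rho(|s_1-s_2|),\qquad\int_0^1\rho(r)^2\frac{{\rm d}r}r<\infty .
\end{equation}
This holds for the model polynomials, and for $|s|^{p-2}s$ with any $p>2$.

\begin{theorem}[$(L^2,H^2)$-Lipschitz continuity]\label{T3}
Under \eqref{P}, \eqref{Pp} and \eqref{dini}, $\|A\bar u(t)\|\leq C\delta$ for all $t\in[t_0,T]$ and all initial data in $L^2$.
\end{theorem}

\begin{proof}
By Remark \ref{Rglobal} it suffices to treat bounded data. We have $H=-(\lambda+V)\bar u$ with $V=\int_0^1f'(u_2+r\bar u)\dd r$. Lemma \ref{L2} and \eqref{P} bound $u_i$ in $L^{2p-2}$ on $[a,T]$. Let $q=(2p-2)/(p-2)$, $t\in[t_0,T]$ and $0<s\leq a$. Then \eqref{Pp}, \eqref{dini} and Lemma \ref{L2} give
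\[
\|V(t-s)\|_q\leq C,\qquad\|V(t)-V(t-s)\|\leq C\rho(Cs).
\]
By \eqref{H} and Theorem \ref{T2} on $[a,T]$ with $\theta=1/2$,
\[
\|\bar u(t)-\bar u(t-s)\|\leq\|(e^{-sA}-1)\bar u(t-s)\|+C\delta s\leq C\delta s^{1/2}.
\]
Interpolation with \eqref{linf} gives $\|\bar u(t)-\bar u(t-s)\|_{2p-2}\leq C\delta s^{1/(2p-2)}$. Since $\frac1q+\frac1{2p-2}=\frac12$ and $\|\bar u(t)\|_\infty\leq C\delta$,
\[
\|H(t)-H(t-s)\|\leq C\delta\big(\rho(Cs)+s^{1/(2p-2)}\big).
\]
Inserting this in \eqref{sq} completes the proof.
\end{proof}

\section{Optimality of the moduli}

\begin{theorem}[Optimality]\label{T4}
Let $D$, $\lambda$, $p>2$ and a modulus $\omega$ be given. In each case below there exist $f$, $g\in L^2$ and a sequence of pairs of initial data, all converging in $L^2$ to one equilibrium, whose distances $\delta_j>0$ and solution differences $\bar u^j$ satisfy the stated inequality for all $j\in\N$.
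\begin{itemize}
\item[(i)] For any $N\geq1$, with $f$ satisfying \eqref{P} and \eqref{Pp}:
\[
\|A\bar u^j(1)\|\geq j\,\omega(\delta_j)\,\delta_j\sqrt{\log(e+1/\delta_j)} .
\]
\item[(ii)] For any $N\geq4$, with $f$ satisfying \eqref{P}:
\[
\|\nabla\bar u^j(1)\|\geq j\,\omega(\delta_j)\,\delta_j^{1/2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (i), the $H^2$-modulus of Theorem \ref{T2} is optimal, and $S(1):L^2\to H^2$ need not be locally Lipschitz. By (ii), the hypothesis ``\eqref{G} or $N\leq3$'' cannot be omitted from that theorem, and the $H_0^1$-bound of Theorem \ref{T1} is optimal. Since $\|A\bar u\|\geq\|\nabla\bar u\|^2/\|\bar u\|$, part (ii) also shows that the $H^2$-modulus in Theorem \ref{T1} can be worse than any prescribed one.
\end{remark}

In both examples we compare a solution with a small time shift of itself. The solution has a prescribed profile at time $1$, which is matched to the graph of $f$.

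\subsection{Solutions with prescribed profiles}

Let $\varphi>0$ be the first eigenfunction of $A$, with $\max\varphi=1$, and let $\Lambda=\lambda+\lambda_1$. Fix a ball $D_0$ with closure in $D$. A constant is called \emph{universal} if it depends only on $D,D_0,\lambda,p$. We consider data of the following kind, where $j\in\N$.
\begin{itemize}
\item[(a)] $f=f_0+h$, where $f_0(s)=(|s|-3)_+^{p-1}\sgn s$, and $h\in C^1(\R)$ is nondecreasing with $0\leq h\leq1$.
\item[(b)] Disjoint balls $Q_j\subset D_0$ with $|Q_j|\leq4^{-j}$, and $\zeta_j\in C_c^\infty(Q_j;[0,1])$ equal to $1$ on a ball $B_j$.
\item[(c)] Numbers $\epsilon_j>0$ with $\epsilon_j^{1/2}\|\zeta_j\|_{C^2}\leq2^{-j}$. In particular $\epsilon_j\leq1/4$.
\item[(d)] Functions $U_j\in C^\infty(\overline D)$ with $0\leq U_j\leq j+1$ and $\sum_j\|A(\zeta_jU_j)\|<\infty$.
\end{itemize}
Such an $f$ satisfies \eqref{P}, and \eqref{M} with $l=0$. It satisfies \eqref{Pp} if $h'$ is bounded.

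\begin{lemma}\label{L4}
Given {\rm(a)--(d)}, there is $z\in\mathcal D(A)$ with $f(z)\in L^2$ such that, for $g=Az+\lambda z+f(z)$, the solutions $v_j(t)=S(t)(z+\epsilon_j\varphi)$ satisfy
\begin{equation}\label{prof}
v_j(1)=U_j\ \text{ on }B_j,\qquad 0\leq v_j(t)-z\leq\epsilon_j\quad(t\geq0).
\end{equation}
Moreover, $z=0$ outside $\bigcup_iQ_i$ and $|z|\leq\max\{1,\sup U_i\}$ on $Q_i$. For $0<\tau\leq1$ the functions
\[
w=v_j-v_j(\cdot+\tau),\qquad F=f(v_j)-f(v_j(\cdot+\tau))
\]
are nonnegative, and
\begin{equation}\label{up}
\|w(t)\|\leq C_0\tau\quad(0\leq t\leq1),\qquad\|w(t)\|_\infty\leq C_0\tau\quad(\tfrac12\leq t\leq1).
\end{equation}
For any $L\geq0$ and $t\in[0,1]$ there is a function $E\geq0$ with
\begin{equation}\label{low}
w(t)\geq c_0e^{-L}\epsilon_j\tau-E\ \text{ on }D_0,\qquad\|E\|_1\leq\int_0^1\|(F-Lw)_+\|_1\dd s .
\end{equation}
The constants $C_0$ and $c_0\in(0,1)$ are universal.
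\end{lemma}

\begin{proof}
Let $W=\sum_j(j+1)1_{Q_j}$. By (b), $(1+W)^{p-1}$ has a universal bound in $L^2$. First take any $z\in\mathcal D(A)$ with $|z|\leq W$, and define $g$ and $v_j$ as in the statement. Then $z$ is an equilibrium, and $y_j=v_j-z$ solves
\begin{equation}\label{y}
\partial_ty_j+(A+\lambda)y_j=-\big(f(z+y_j)-f(z)\big),\qquad y_j(0)=\epsilon_j\varphi .
\end{equation}
Lemma \ref{L1} gives $0\leq y_j\leq e^t\epsilon_j$. So the right side is nonpositive and bounded in $L^2$ on bounded time intervals, and Duhamel's formula gives $y_j\leq\epsilon_j$. Hence $0\leq f(z+y_j)-f(z)\leq C(1+W)^{p-1}$. The same formula gives
\begin{equation}\label{w0}
w(0)=\epsilon_j(1-e^{-\Lambda\tau})\varphi+\int_0^\tau e^{-(\tau-s)(A+\lambda)}\big(f(z+y_j(s))-f(z)\big)\dd s .
\end{equation}
Thus $w(0)\geq(1-e^{-\Lambda})\epsilon_j\tau\varphi$ and $\|w(0)\|\leq C\tau$. Lemma \ref{L1} now yields $w\geq0$, hence $F\geq0$, and \eqref{up}. Duhamel's formula for $\partial_tw+(A+\lambda+L)w=-(F-Lw)$ gives \eqref{low}, with
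\[
c_0=(1-e^{-\Lambda})e^{-\Lambda}\inf_{D_0}\varphi,\qquad E=\int_0^te^{-(t-s)(A+\lambda+L)}(F-Lw)_+\dd s .
\]

It remains to choose $z$. Letting $\tau\to0$ in \eqref{up} gives $\|\partial_ty_j(1)\|_\infty\leq C_0$. By \eqref{y} at $t=1$ (see Lemma \ref{L3}), $|Ay_j(1)|\leq C(1+W)^{p-1}$, and so $\|\nabla y_j(1)\|^2\leq C\epsilon_j$. By (b) and (c),
\[
\|A(\zeta_jy_j(1))\|\leq C(j+2)^{p-1}|Q_j|^{1/2}+C\|\zeta_j\|_{C^2}\epsilon_j^{1/2}\leq C(j+2)^{p-1}2^{-j},
\]
with $C$ universal. Consequently, for $R_0$ large, the map
\[
\mathcal Tz=\sum_j\zeta_j\big(U_j-y_j(1)\big)
\]
sends $\mathcal K=\{z\in\mathcal D(A):|z|\leq W,\ \|Az\|\leq R_0\}$ into itself. This set is convex and compact in $L^2$.

Let $z^n\to z$ in $\mathcal K$ in the $L^2$-norm, and let $y_j^n$ correspond to $z^n$. Subtract the equations \eqref{y}, test with $y_j^n-y_j$, and use the monotonicity of $f$. This gives
\[
\|y_j^n(1)-y_j(1)\|\leq\int_0^1\|f(z^n+y_j)-f(z+y_j)\|\dd t+\|f(z^n)-f(z)\|,
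\]
which tends to zero by dominated convergence. The series defining $\mathcal T$ converges uniformly on $\mathcal K$, so $\mathcal T$ is continuous. Schauder's theorem provides $z=\mathcal Tz$, and this $z$ has the remaining properties.
\end{proof}

We measure $w$ against $\psi_n(x)=\sin(nx_1)$. For each $j$ we fix $0\leq\chi=\chi_j\in C_c^\infty(B_j)$ with $\int\chi=1$, and we write
\[
I_n[X]=\int_0^{1/2}n^2e^{-n^2s}\big(X(1-s),\psi_n\big)\dd s,\qquad
\mathcal Rw=\lambda\chi w+2\nabla\chi\cdot\nabla w+w\Delta\chi .
\]
Since $(\partial_t-\Delta)(\chi w)=-\chi F-\mathcal Rw$ and $-\Delta\psi_n=n^2\psi_n$,
\begin{equation}\label{test}
\begin{gathered}
n^2(\chi w(1),\psi_n)=-I_n[\chi F]+r_n,\\
r_n:=n^2e^{-n^2/2}(\chi w(\tfrac12),\psi_n)-I_n[\mathcal Rw].
\end{gathered}
\end{equation}
We also use that $\int\chi(x)\Pi(nx_1)\dd x$ tends to the mean value of $\Pi$ as $n\to\infty$, for any bounded measurable periodic $\Pi$.

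In both parts of Theorem \ref{T4} the $j$th pair of initial data will be $v_j(0)$ and $v_j(\tau_j)$, for a suitable $\tau_j$. Thus $\bar u^j=w$. These data converge to $z$ by \eqref{prof} and are distinct by \eqref{w0}.

\subsection{Optimality of the logarithm}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
\emph{Step 1: bounds valid for all later choices.}
Fix data as in (b). Choose $s_j>0$ with $s_1\leq\frac12$, $s_{j+1}\leq s_j/3$ and $s_j\|A\zeta_j\|\leq2^{-j}$. The intervals $J_j=(s_j/2,3s_j/2)$ are disjoint and lie in $(0,1)$. We shall take $0\leq U_j\leq1$ and
\[
h(s)=\int_0^s\sum_jq_j(r)\dd r,\qquad q_j\in C_c(J_j;[0,1/j]).
\]
Then $h\in C^1$ and $0\leq h'\leq1$, so (a) and \eqref{Pp} hold. Since $|z|,|v_j|\leq2$, the term $f_0$ vanishes on these functions. Hence $F\leq w$ and $f(v_j)-f(z)\leq\epsilon_j$.

Put $C_1=\Lambda+1$ and $c_1=c_0/e$. By \eqref{w0}, $w(0)\leq C_1\epsilon_j\tau$, and this bound persists because $F\geq0$. Together with \eqref{low} for $L=1$, this gives, for all $t,\tau\in[0,1]$,
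\begin{equation}\label{two}
c_1\epsilon_j\tau\,1_{D_0}\leq v_j(t)-v_j(t+\tau)\leq C_1\epsilon_j\tau .
\end{equation}
By Duhamel's formula, $\|A^{3/4}w(t)\|\leq C\epsilon_j\tau$ on $[\frac12,1]$, with $C$ universal. So, for these $t$, the functions $\mathcal Rw(t)/(\epsilon_j\tau)$ lie in a compact subset of $L^2$ determined by $\chi_j$. As $\psi_n\rightharpoonup0$,
\begin{equation}\label{rn}
|r_n|/(\epsilon_j\tau)\to0\quad\text{as }n\to\infty,
\end{equation}
uniformly in $\tau$ and in the choice of all the $q_i,U_i,\epsilon_i$. We may therefore make the choices for each $j$ separately.

\emph{Step 2: the scales.}
Fix $j$, and put $a=1/j$ and $\nu=ac_1/(56C_1)$. Let $\Gamma_n$ be the set where the fractional part of $nx_1/\pi$ exceeds $1-\nu$. For an integer $P\geq2$ and $k\in\N$ put
\[
n_k=P^k,\qquad T_k=[\nu n_k^{-2},\nu^{-1}n_k^{-2}],\qquad Y_k=[\tfrac12c_1\nu n_k^{-2},C_1\nu^{-1}n_k^{-2}].
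\]
Fix $P$ so large that $T_k\subset(0,\frac12)$, that the $Y_k$ are disjoint subsets of $(0,1)$, and that for all $n\geq P$
\begin{equation}\label{Plarge}
|r_n|\leq\frac{ac_1}{16}\epsilon_j\tau,\qquad\int\chi(\psi_n)_+\dd x\geq\frac14,\qquad\int_{\Gamma_n}\chi\dd x\leq2\nu .
\end{equation}
This is possible by \eqref{rn} and because the two integrals tend to $1/\pi$ and $\nu$.

\emph{Step 3: the profile and the nonlinearity.}
Take $\Theta\in C^\infty(\R)$ with $\Theta=0$ on $[0,1-\nu]$ and $\Theta(y+1)=\Theta(y)+1$. For a large integer $M$ set
\[
\epsilon=\epsilon_j=n_M^{-3},\qquad\tau=\tau_j=\tfrac12\nu n_M^{-2},\qquad U_j=s_j+\epsilon\,\Theta(n_Mx_1/\pi).
\]
As $M\to\infty$, $U_j\to s_j$ in $C^2(\overline D)$. So for large $M$ we have (c), $0\leq U_j\leq1$ and $\|A(\zeta_jU_j)\|\leq2^{1-j}$, as required in (d).

Consider the slabs $\Sigma_m=\{m<n_Mx_1/\pi<m+1\}$, $m\in\mathbb Z$, that meet $D$. They have $|m|\leq Cn_M$. For large $M$, the corresponding finitely many disjoint compact intervals $s_j+\epsilon(m+Y_k)$, $1\leq k\leq M$, all lie in $J_j$. Since $n_k$ divides $n_M$, the function $\psi_{n_k}$ has constant sign on $\Sigma_m$. Choose $q_j\in C_c(J_j;[0,a])$ so that, on $s_j+\epsilon(m+Y_k)$,
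\[
q_j=a\ \text{ if }\psi_{n_k}>0\text{ on }\Sigma_m,\qquad q_j=0\ \text{ if }\psi_{n_k}<0\text{ on }\Sigma_m .
\]

\emph{Step 4: each frequency contributes.}
Let $k\leq M$, $s\in T_k$ and $x\in(B_j\cap\Sigma_m)\setminus\Gamma_{n_M}$. Then $v_j(1)=s_j+\epsilon m$ at $x$, and $s\geq2\tau$. By \eqref{two},
\[
\tfrac12c_1\epsilon s\leq v_j(1-s+\tau)-v_j(1)\leq v_j(1-s)-v_j(1)\leq C_1\epsilon s .
\]
So both $v_j(1-s+\tau)$ and $v_j(1-s)$ lie in $s_j+\epsilon(m+Y_k)$. At such points
\[
F(1-s)\psi_{n_k}=a\,w(1-s)(\psi_{n_k})_+\geq ac_1\epsilon\tau(\psi_{n_k})_+ .
\]
At all points and times under consideration $0\leq F\leq C_1\epsilon\tau$. Using \eqref{Plarge} and $ac_1\leq C_1$, we get
\[
(\chi F(1-s),\psi_{n_k})\geq\epsilon\tau\big(\tfrac14ac_1-4\nu C_1\big)>0,\qquad s\in T_k .
\]
For the other $s\in(0,\frac12)$ the left side is at least $-C_1\epsilon\tau$. The probability density $n_k^2e^{-n_k^2s}$ on $(0,\infty)$ has mass at most $\nu+e^{-1/\nu}\leq2\nu$ outside $T_k$. Hence
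\[
I_{n_k}[\chi F]\geq\epsilon\tau\big(\tfrac14ac_1-7\nu C_1\big)=\tfrac18ac_1\epsilon\tau .
\]
By \eqref{test} and \eqref{Plarge},
\[
|(\Delta(\chi w(1)),\psi_{n_k})|\geq\tfrac1{16}ac_1\epsilon\tau,\qquad k=1,\dots,M .
\]

\emph{Step 5: conclusion.}
The $\psi_{n_k}$ are orthogonal, with equal norms, on a cube containing $D$ whose side is a multiple of $2\pi$. Bessel's inequality and $\|\Delta(\chi w)\|\leq C_\chi\|Aw\|$ give $\|Aw(1)\|\geq c\sqrt M\epsilon\tau$, with $c>0$ independent of $M$. On the other hand $\delta_j\leq\delta^*:=C_1|D|^{1/2}\epsilon\tau$, and $\delta^*$ is a constant multiple of $P^{-5M}$. Therefore
\[
\|Aw(1)\|\geq c'\m(\delta^*)\geq c'\m(\delta_j),
\]
with $c'>0$ independent of $M$ and of the choices made for other indices. It remains to take $M$ so large that $j\omega(\delta^*)\leq c'$.
\end{proof}

\subsection{Optimality of the exponent \texorpdfstring{$1/2$}{1/2}}

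\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Since $N\geq4$, every ball carries cutoffs as in (b) with $\|A\zeta\|$ arbitrarily small. Indeed, let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $r$, the function $\zeta(x)=\vartheta(\log|x-x_0|/\log r)$ satisfies
\[
\|A\zeta\|^2\leq C|\log r|^{-2}\int_{r^2}^rs^{N-5}\dd s\leq C/|\log r| .
\]

\emph{Step 1: the construction.}
Let $\ell_j=\max_{|s|\leq j+2}f_0'(s)$ and $\theta_0=1$. Fix a smooth $\Psi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$, and fix a sequence of disjoint balls in $D_0$. We take $h=\sum_jh_j$, and at stage $j$ we choose the following objects in the order listed.
\begin{enumerate}
\item A ball $Q_j$ inside the $j$th fixed ball, with $|Q_j|\leq4^{-j}$ and $\ell_j|Q_j|^{1/2}\leq2^{-j}\theta_{j-1}$. Then $\zeta_j$ and $B_j$ as in (b) with $j\|A\zeta_j\|\leq2^{-j}$, then $\epsilon_j$ as in (c), and $\chi_j$.
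\item The numbers $L_j=\ell_j+\sum_{i<j}\sup h_i'$ and $m_j=c_0e^{-L_j}\epsilon_j$. Then $\theta_j\in(0,\theta_{j-1}]$ with
\begin{equation}\label{theta}
2(C_0+|D|)\|\chi_j\|_\infty\,\theta_j/m_j\leq\tfrac18,
\end{equation}
and $a_j=2^{-j}\theta_j$.
\item A large integer $n$, and then $\tau_j=n^{-2}$ and $U_j=j+C_0\tau_j\Psi(\psi_n)$. Finally a smooth nondecreasing $h_j$, equal to $0$ on $(-\infty,j-m_j\tau_j/4]$ and to $a_j$ on $[j,\infty)$.
\end{enumerate}
Every lower bound imposed on $n$ below depends only on $\omega$ and on objects chosen before $n$. For large $n$ we have $C_0\tau_j\leq\frac14$ and $\|A(\zeta_jU_j)\|\leq C2^{-j}$, with $C$ independent of $j$. The sum defining $h$ is locally finite and $\sum a_j\leq1$. So (a)--(d) hold, and Lemma \ref{L4} applies.

\emph{Step 2: $v_j$ decreases on most of $B_j$.}
For a shift $\tau\in(0,1]$ write $F=F_0+\sum_{i\geq1}F_i$, according to $f=f_0+\sum h_i$. All these terms are nonnegative. We have $|v_j|\leq i+2$ on $Q_i$, and $|v_j|\leq1$ outside $\bigcup Q_i$. Hence
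\[
(F-L_jw)_+\leq\sum_{i>j}\ell_i\,w1_{Q_i}+\sum_{i\geq j}F_i .
\]
The time integral of $F_i$ telescopes:
\[
\int_0^1F_i\dd t=\int_0^\tau h_i(v_j)\dd t-\int_1^{1+\tau}h_i(v_j)\dd t\leq a_i\tau .
\]
So, by \eqref{up}, the error in \eqref{low} with $L=L_j$ satisfies
\[
\|E\|_1\leq\tau\Big(C_0\sum_{i>j}\ell_i|Q_i|^{1/2}+|D|\sum_{i\geq j}a_i\Big)\leq(C_0+|D|)\theta_j\tau .
\]
Use this with $t=1$ and $\tau=\tau_j/2$, and let $Z=\{E>m_j\tau_j/4\}$. By Chebyshev's inequality and \eqref{theta},
\begin{equation}\label{drop}
v_j(1+\tau_j/2)\leq U_j-m_j\tau_j/4\ \text{ on }B_j\setminus Z,\qquad\int_Z\chi\dd x\leq\tfrac18 .
\end{equation}

\emph{Step 3: the step of $h_j$ is crossed only where $\psi_n>0$.}
From now on $\tau=\tau_j$. By \eqref{prof}, $v_j\in[j-\frac14,j+\frac12]$ on $B_j$, so $F=F_0+F_j$ there. At points of $B_j$ where $\psi_n\leq0$, \eqref{up} gives $v_j(1+\tau)\geq U_j-C_0\tau=j$. As $v_j$ is nonincreasing in time, $F_j(t)=0$ at these points for $t\leq1$. Thus $\chi F_j\psi_n\geq0$ for $t\leq1$.

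At points of $B_j\setminus Z$ where $\psi_n\geq\frac12$ we have $U_j=j$. For $t\in[1-\tau/2,1]$ this gives $v_j(t)\geq j$ and, by \eqref{drop}, $v_j(t+\tau)\leq j-m_j\tau/4$. So $F_j(t)=a_j$ at these points. For large $n$ we have $\int_{\{\psi_n\geq1/2\}}\chi\geq\frac14$, the limit being $\frac13$. Therefore
\[
I_n[\chi F_j]\geq(1-e^{-1/2})\cdot\frac{a_j}2\cdot\Big(\frac14-\frac18\Big)\geq\frac{a_j}{48}.
\]

\emph{Step 4: conclusion.}
By \eqref{up}, $|I_n[\chi F_0]|\leq\ell_jC_0n^{-2}$. Integrating by parts in the gradient term of $\mathcal Rw$ and using \eqref{up} again, $|r_n|\leq C_\chi/n$. So \eqref{test} gives, for large $n$,
\[
\frac{a_j}{50n}\leq n|(\chi w(1),\psi_n)|=|(\partial_{x_1}(\chi w(1)),\cos nx_1)|\leq C_\chi\|\nabla w(1)\| .
\]
Since $\delta_j\leq C_0n^{-2}$, we obtain $\|\nabla w(1)\|\geq c\,\delta_j^{1/2}$, where $c>0$ was determined before $n$. Take $n$ so large that $j\omega(C_0n^{-2})\leq c$.
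\end{proof}

\section{Applications to the global attractor}

In this section we assume \eqref{M} and the dissipativity condition $f(s)s\geq-\beta$. Testing \eqref{eq} with $u$ gives an absorbing ball in $L^2$, and $S(1)$ maps bounded sets to precompact sets by Lemma \ref{L2}. By the standard existence theorem \cite{Rob}, there is a global attractor $\A$: a compact subset of $L^2$ that satisfies $S(t)\A=\A$ and attracts the bounded subsets of $L^2$.

For $N\geq4$ the attractor need not lie in $L^\infty$, as the unbounded equilibrium $z$ of the last proof shows. Differences of its elements do, so we use on $S(1)L^2$ the metric
\[
\varrho(v_1,v_2)=\|v_1-v_2\|_\infty+\|A(v_1-v_2)\|+\|f(v_1)-f(v_2)\| .
\]

\subsection{Topological properties}

\begin{theorem}\label{T5}
For any $N\geq1$ and any growth of $f$, the attractor $\A$ is compact in the metric $\varrho$ and attracts the bounded subsets of $L^2$ in this metric. In particular, $\A$ is compact in $H^2$, and $\A-z_0$ is compact in $L^\infty\cap H^2$ for every $z_0\in\A$.
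\end{theorem}

\begin{proof}
We transfer the properties through $S(1)$, as in \cite[Section 4.1]{CKZ}. By Theorem \ref{T1}, $S(1)$ is uniformly continuous from bounded subsets of $L^2$ to the metric $\varrho$. So $\A=S(1)\A$ is $\varrho$-compact. Let $B\subset L^2$ be bounded. For large $t$, every point of $S(t-1)B$ is close in $L^2$ to a point of $\A$, uniformly over $B$. Applying $S(1)$ to both points gives the attraction.
\end{proof}

\subsection{Finite fractal dimensions}

Let $N_r$ be the least number of sets of diameter at most $r$ that cover $\A$ in a given metric, and let $\dim_F=\limsup_{r\to0}\log N_r/\log(1/r)$. For a normed space $Y$, $\dim_F(\A;Y)$ refers to the metric $\|v_1-v_2\|_Y$. It is thus the dimension of the translate $\A-z_0\subset Y$.

\begin{theorem}\label{T6}
The number $d=\dim_F(\A;L^2)$ is finite. Moreover:
\begin{itemize}
\item[(i)] $\dim_F(\A;L^\gamma)=d$ for $2\leq\gamma\leq\infty$, and $\dim_F(\A;H_0^1)\leq2d$;
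\item[(ii)] if \eqref{G} holds or $N\leq3$, then
\[
\dim_F(\A;H_0^1)=\dim_F(\A;H^2)=\dim_F(\A;L^\infty\cap H^2)=d .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For finiteness we follow the argument of \cite{PPZ}, which here needs no growth condition. It rests on the following criterion \cite{MP}. Let $X_1$ be compactly embedded in a normed space $X$, let $\mathcal E\subset X$ be bounded, and let $\mathcal M:\mathcal E\to X_1$ be Lipschitz with $\mathcal E\subset\mathcal M\mathcal E$. Then $\mathcal E$ has finite fractal dimension in $X$.

Take $X=L^2(0,1;L^2)$ and
\[
X_1=\{v\in L^2(0,1;H_0^1):\partial_tv\in L^1(0,1;H^{-1}+L^1)\}.
\]
The embedding is compact by the Aubin--Lions--Simon lemma \cite{Sim}. Let $\mathcal E$ be the set of solutions on $[0,1]$ starting in $\A$, and let $\mathcal M$ be the shift by time $1$. Then $\mathcal M\mathcal E=\mathcal E$. By \eqref{linf}, $\|\bar u(1)\|\leq e^\mu\|\bar u\|_X$. Using \eqref{energy} and testing \eqref{diff} with $\sgn\bar u$, we get
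\[
\|\bar u\|_{L^2(1,2;H_0^1)}+\int_1^2\|\bar b\|_1\dd t\leq C\|\bar u(1)\| .
\]
By \eqref{diff}, $\mathcal M$ is therefore Lipschitz into $X_1$. So $\mathcal E$ has finite dimension, and so does its image $\A$ under the Lipschitz map $u\mapsto u(1)$.

All the norms in (i) and (ii) dominate that of $L^2$, so the dimensions are at least $d$. Conversely, a $\theta$-H\"older map multiplies fractal dimension by at most $1/\theta$, and $\A=S(1)\A$. Theorem \ref{T1} gives $\theta=1$ for $L^\gamma$ and $\theta=1/2$ for $H_0^1$, which proves (i). In case (ii), Theorem \ref{T2} shows that $S(1)$ is $\theta$-H\"older on $\A$, from $L^2$ to $\varrho$, for every $\theta<1$. Letting $\theta\to1$ completes the proof.
\end{proof}

\end{document}
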